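# Localized CP violation in the $\bar B^0\to[K^-\pi^+]_{S/V}[\pi^+\pi^-]_{V/S}\to K^-\pi^+\pi^+\pi^-$ decay from partial-wave interference

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the scalar–vector components of $\bar B^0\to K^-\pi^+\pi^+\pi^-$ for $m_{K\pi}<2.04$ GeV and $m_{\pi\pi}<1.06$ GeV. QCD factorization has so far given $\mathcal A_{CP}\in[-0.383,0.421]$ in this region. We derive an exact relation that expresses the CP asymmetry of the $\rho^0(K\pi)_S$ channel through its measured interference with longitudinal $\rho^0\bar K^{*0}$ and one ratio $r$ of tree amplitudes. Penguin operators, weak annihilation and the CKM factors cancel from it. We constrain $r$ with Watson's theorem and with data on other decays, without a quark model for the scalar mesons. With one line shape per partial wave, we find $\mathcal A_{CP}\in[0.02,0.14]$, with a further uncertainty of about $0.04$, mainly experimental. For arbitrary line shapes and a stated limit on the tree strength, we find $\mathcal A_{CP}\in[-0.10,0.15]$. Existing measurements give a branching fraction of $(2.7\pm0.5)\times10^{-5}$, an order of magnitude above the earlier range.

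## I. INTRODUCTION

Direct CP violation needs two amplitudes that differ in both weak and strong phase. In charmless $B$ decays the weak phase is known, and the strong phase limits the predictions. In QCD factorization (QCDF) it receives a large contribution from annihilation graphs, whose endpoint divergences must be parametrized [1]. For scalar mesons, the unknown quark structure adds a second difficulty.

Qi, Wang, Zhang and Guo [2] studied $\bar B^0\to[K^-\pi^+]_{S/V}[\pi^+\pi^-]_{V/S}$ in the region $W$ defined by $m_{K\pi}<2.04$ GeV and $m_{\pi\pi}<1.06$ GeV. They treated the scalars as $q\bar q$ states, set the relative strong phase $\delta$ of the two components to zero, and scanned the annihilation parameters. They obtained

$$
\mathcal A_{CP}\in[-0.383,0.421],\qquad \mathcal B\in[7.36,199.69]\times10^{-8}. \tag{1}
$$

Individual channels have been calculated with smaller quoted errors, in QCDF [3] and in a four-body perturbative QCD approach [4]. These calculations also need a model of the scalars and a calculated penguin amplitude. Ref. [4] reports that its longitudinal fraction for $\rho^0K^{*0}$ is far from the measured one.

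LHCb has performed an amplitude analysis [5] in the region $L$ defined by $0.75<m_{K\pi}<1.2$ GeV and $0.3<m_{\pi\pi}<1.1$ GeV. It fixed the $\rho^0(K\pi)_S$ amplitude to the same number for $B^0$ and $\bar B^0$. The asymmetry of this channel, which dominates Eq. (1), was therefore not measured.

In this work we recover that asymmetry from the relative amplitudes. The idea is to form a combination of the $K\pi$ S and P waves that contains no tree amplitude and hence conserves CP.

Several ingredients are known. Isolating a single weak phase by combining amplitudes is the principle of the isospin method [6]. Resonance interference has been proposed as a way to fix strong phases [7]. Watson's theorem [8] has been applied to the $K\pi$ waves in other $B$ decays [9,10], and angular projections of CP asymmetries are studied in Ref. [11]. To our knowledge, Eq. (9) below and the resulting determination are new.

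Section II contains the derivations and Sect. III the numerical results. We summarize in Sect. IV. Appendix A gives the range of the asymmetry over a disc in $r$, and Appendix B lists the inputs.

## II. THEORETICAL FRAMEWORK

### A. B decay amplitudes

Let $\bar{\mathcal M}$ be the $\bar B^0$ amplitude and $\mathcal M$ the $B^0$ amplitude at the CP-conjugate point. With $\lambda_p=V_{pb}V_{ps}^*$, CKM unitarity gives

$$
\bar{\mathcal M}=\lambda_u\mathcal M_u+\lambda_c\mathcal M_c=\lambda_uT-\lambda_t\mathcal M_c,\qquad T=\mathcal M_u-\mathcal M_c. \tag{2}
$$

The penguin and dipole operators enter $\mathcal M_u$ and $\mathcal M_c$ equally. Thus $T$ is the matrix element of $\frac{G_F}{\sqrt2}\sum_{i=1,2}C_i(Q_i^u-Q_i^c)$ alone, and we call it the tree amplitude. The QCDF annihilation terms of these modes, $b_3^p$ and $b_{3,EW}^p$, do not depend on $p$ [1,2]. They cancel in $T$ together with their divergence $X_A$.

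We choose $\lambda_t$ real. The $B^0$ amplitude follows from $\lambda_u\to\lambda_u^*$, so

$$
\bar{\mathcal M}=E+D,\qquad \mathcal M=E-D,\qquad D=i\,\mathrm{Im}\lambda_u\;T, \tag{3}
$$

where $E=\mathrm{Re}\lambda_u\,T-\lambda_t\mathcal M_c$. We will not need to calculate $E$.

### B. Four-body decay amplitudes

Let $\theta_K$ be the angle of the kaon in the $K\pi$ rest frame, measured from the $K\pi$ flight direction in the $B$ frame. Define $\theta_\pi$ similarly for the $\pi\pi$ pair. As in Refs. [2,4], we neglect the exchange of the identical pions between the pairs.

Writing the $K\pi$ wave first, the helicity-zero components are

$$
\mathcal M_{SV}=h_{SV}\cos\theta_\pi,\quad \mathcal M_{VS}=h_{VS}\cos\theta_K,\quad \mathcal M_{VV}^0=h_{VV}\cos\theta_\pi\cos\theta_K, \tag{4}
$$

where each $h$ depends only on the two invariant masses. Equation (1) and our results refer to $\mathcal M_{SV}+e^{i\delta}\mathcal M_{VS}$.

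Let $\langle f,g\rangle$ be the phase-space integral of $f^*g$ over $W$, normalized so that $\|\mathcal M\|^2$ is a branching fraction. The CP-averaged branching fraction and the asymmetry are

$$
\mathcal B=\|E\|^2+\|D\|^2,\qquad
\mathcal A_{CP}=\frac{\|\bar{\mathcal M}\|^2-\|\mathcal M\|^2}{\|\bar{\mathcal M}\|^2+\|\mathcal M\|^2}=\frac{2\,\mathrm{Re}\langle E,D\rangle}{\mathcal B}. \tag{5}
$$

The measure is flat in $\cos\theta_K$ and $\cos\theta_\pi$, so the three terms in Eq. (4) are orthogonal. Hence

$$
\mathcal B=\mathcal B_{SV}+\mathcal B_{VS},\qquad
\mathcal A_{CP}=\frac{\mathcal B_{SV}\mathcal A_{SV}+\mathcal B_{VS}\mathcal A_{VS}}{\mathcal B}. \tag{6}
$$

The phase $\delta$ drops out, and no choice of it is needed.

### C. Localized CP violation

In $L$, let $e_S$ and $e_P$ be the normalized $\rho^0(K\pi)_S$ and longitudinal $\rho^0K^{*0}$ functions of Ref. [5]. Their $K\pi$ propagators have zero phase at the $K^*$ mass. Let $\bar a_{S,P}$, $a_{S,P}$, $T_{S,P}$, $E_{S,P}$ and $D_{S,P}$ be the coefficients of these functions in the corresponding amplitudes. We define

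$$
\bar z=\frac{\bar a_P}{\bar a_S},\qquad z=\frac{a_P}{a_S},\qquad z_\pm=\frac{\bar z\pm z}{2},\qquad r=\frac{T_S}{T_P}. \tag{7}
$$

LHCb measured the two complex numbers $z$ and $\bar z$. The bar labels the flavor, and complex conjugation is denoted by a star.

Equation (3) gives $D_S=rD_P$. Since $\bar a-a=2D$ in each wave,

$$
\bar a_S-r\,\bar a_P=a_S-r\,a_P. \tag{8}
$$

Substituting $\bar a_P=\bar z\bar a_S$ and $a_P=za_S$, we obtain our main relation:

$$
\boxed{\;\epsilon\equiv\frac{\bar a_S}{a_S}=\frac{1-rz}{1-r\bar z},\qquad \mathcal A_{SV}^L=\frac{|\epsilon|^2-1}{|\epsilon|^2+1}\;} \tag{9}
$$

This is exact in the Standard Model. The penguin amplitudes, including their unknown strong phases, enter only through the measured $z$ and $\bar z$. The CKM factor and the overall size and phase of the tree amplitude cancel in $r$.

Three consequences follow.

**The sign.** The sign of $\mathcal A^L_{SV}$ is that of

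$$
|1-rz|^2-|1-r\bar z|^2=4\,\mathrm{Re}(rz_-)+|r|^2\left(|z|^2-|\bar z|^2\right). \tag{10}
$$

If $|z|>|\bar z|$, the asymmetry is positive for every nonzero $r$ with $\mathrm{Re}(rz_-)\ge0$, whatever its modulus.

**The other channels.** Let $\alpha_i$ be the asymmetry that LHCb reports for channel $i$ relative to the reference channel. The true ratio of $\bar B^0$ and $B^0$ rates is $|\epsilon|^2(1+\alpha_i)/(1-\alpha_i)$. Therefore

$$
\mathcal A_i=\frac{\mathcal A^L_{SV}+\alpha_i}{1+\alpha_i\mathcal A^L_{SV}}. \tag{11}
$$

**A bound for arbitrary line shapes.** From $2D_P=\bar z(E_S+D_S)-z(E_S-D_S)$ and $D_S=rD_P$, we get

$$
D_P=\frac{z_-E_S}{1-rz_+}. \tag{12}
$$

Let $\mathcal B_L=|E_S|^2+|D_S|^2$. Split the $SV+VS$ amplitude into its part along $e_S$ and an orthogonal remainder, which we mark with a prime. The remainder contains the whole $VS$ wave and the $SV$ wave outside $L$.

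Define $R=\|T'\|/|T_P|$. Then $\|D'\|=R|D_P|$, $\|E'\|^2\le\mathcal B-\mathcal B_L$ and $|E_S|^2\le\mathcal B_L$. Applying the Cauchy–Schwarz inequality to $\langle E',D'\rangle$ in Eq. (5) gives

$$
\left|\mathcal A_{CP}-f\,\mathcal A^L_{SV}\right|\le\frac{2R\,|z_-|\sqrt{f(1-f)}}{|1-rz_+|},\qquad f=\frac{\mathcal B_L}{\mathcal B}. \tag{13}
$$

This holds for any resonance content and any strong phases in the remainder.

### D. The tree ratio in QCD factorization

Approximations to the weak dynamics enter only in estimating $r$. In the color-suppressed tree graph, the $u\bar u$ pair forms the $\rho^0$, while the $s$ quark and the spectator form the $K\pi$ pair. QCDF [1], with meson pairs treated as in Ref. [12], gives at leading power

$$
T_\ell=c_FF_\ell+c_JJ_\ell,\qquad \ell=S,P. \tag{14}
$$

Here $F_\ell$ is the helicity-zero $B\to(K\pi)_\ell$ form factor. The quantity $J_\ell$ is the inverse moment of the $K\pi$ distribution amplitude that appears in lowest-order spectator scattering. The coefficients $c_F$ and $c_J$ contain the hard kernels and the $\rho^0$ factors, and do not depend on $\ell$. Dividing the two amplitudes gives

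$$
r=(1-\xi)\,r_F+\xi\,r_J,\qquad r_F=\frac{F_S}{F_P},\quad r_J=\frac{J_S}{J_P},\quad \xi=\frac{c_JJ_P}{T_P}. \tag{15}
$$

Both $F_\ell$ and $J_\ell$ have an isolated $I=1/2$ $K\pi$ pair as their final state, and its scattering is nearly elastic in $L$. By Watson's theorem their phases are the scattering phases $\delta_\ell$, modulo $\pi$. In the convention of Sect. II C,

$$
\arg r_F=\arg r_J=\delta_S(m_{K^*})-\frac\pi2\pmod\pi. \tag{16}
$$

## III. NUMERICAL RESULTS

All numbers follow from the closed formulas above and the inputs in Appendix B. We neglect the small $\omega(K\pi)_S$ term, whose weight in Ref. [5] is 0.7% of the reference channel. We also neglect the difference between the upper $\pi\pi$ limits of $L$ and $W$. Errors are propagated linearly without the experimental correlations, so they are approximate.

### A. Measured amplitudes and branching fraction

LHCb uses $|a_S|^2=4$. Its results give $|z|^2=0.32\times1.75/4$ and $|\bar z|^2=0.32\times0.25/4$, so

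$$
z=0.374\,e^{1.45i},\quad \bar z=0.141\,e^{1.69i},\quad z_-=0.120\,e^{-1.83i},\quad z_+=0.256\,e^{1.52i}. \tag{17}
$$

The errors on the modulus and phase of $z_-$ are about $0.04$ and $0.3$. At the central values, Eq. (10) shows that $\mathcal A^L_{SV}>0$ throughout the half-plane $0.26<\arg r<3.40$.

We normalize the rates to BaBar [13], including the isospin factor $2/3$ for $K^-\pi^+$. The three $\rho^0K^{*0}$ weights of LHCb add up to $1.69$. In units of $10^{-6}$,

$$
\mathcal B_{SV}=\tfrac23(31\pm5)=20.7\pm3.3,\qquad
\mathcal B_L=\tfrac{4}{1.69}\cdot\tfrac23\cdot5.1=8.05\pm1.7. \tag{18}
$$

Thus a fraction $\eta\simeq0.39$ of the $SV$ rate lies in $L$. We have not corrected for resonance tails outside $W$, an effect of order 10%.

For the $VS$ wave, the $f_0(980)K^*$ term alone gives $4.9\times10^{-6}$, and the incoherent sum of the three $f_0K^*$ terms gives $8.5\times10^{-6}$. We use the estimate $\mathcal B_{VS}=(6.7\pm3.0)\times10^{-6}$, whose error allows for their interference and for higher $K^*$ states. Equation (6) then gives

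$$
\mathcal B=(2.7\pm0.5)\times10^{-5},\qquad f\simeq0.29. \tag{19}
$$

This value is assembled from data and is not a prediction. It does, however, exclude the range in Eq. (1). By Eq. (6), no interference with the $VS$ wave can lower $\mathcal B$ below $\mathcal B_{SV}$, which exceeds the upper end of that range by more than five standard deviations.

### B. Allowed region for r

**Phase.** The LASS parameters used in Ref. [2] give $\delta_S(m_{K^*})=0.44+0.23=0.67$, from the background and resonant terms. Equation (16) then allows $-0.90$ or $2.24$. In $B\to J/\psi K\pi$, the measured S–P phase equals the scattering value plus $\pi$ [9], which selects $2.24$. We assume this branch for both $r_F$ and $r_J$, and test the choice in Sect. III D.

**Form-factor ratio.** At large recoil, the S-wave and longitudinal P-wave amplitudes of $B^0\to K^+\pi^-\mu^+\mu^-$ share the same short-distance factors. The measured S-wave fraction $f_S$ [14] and longitudinal fraction $f_L$ [15] give

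$$
|r_F|^2\simeq\frac{f_S}{(1-f_S)f_L}=\frac{0.224}{0.776\times0.69},\qquad |r_F|\simeq0.65. \tag{20}
$$

**Spectator ratio.** At leading power and lowest order, the color-suppressed amplitude for $B^0\to\bar D^0M$ is proportional to the inverse moment of the distribution amplitude of $M$ [16]. We apply this to $M=K\pi$. The S-wave and $K^*$ fit fractions in $B^0\to\bar D^0K^+\pi^-$ [17], with the S wave scaled to $L$, give

$$
|r_J|^2\simeq\eta\,\frac{6.7}{37.4},\qquad |r_J|\simeq0.26. \tag{21}
$$

**Spectator share.** We allow any complex $\xi$ with $|\xi-\frac12|\le0.6$. This includes the pure form-factor limit $\xi=0$ and the pure spectator limit $\xi=1$. It also includes the value $\xi\simeq0.81+0.47i$ implied by the next-to-next-to-leading-order result for $B\to\pi\pi$ [18].

Equation (15) maps this range onto a disc of radius $0.23$ about $(r_F+r_J)/2$. We enlarge the radius to allow for the input errors, the different kinematic ranges in Eqs. (20) and (21), and power corrections such as the spectator divergence $X_H$. We therefore take

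$$
|r-r_0|\le d,\qquad r_0=0.45\,e^{2.25i},\qquad d=0.30. \tag{22}
$$

This region is an estimate, not a theorem. It covers $0.15\le|r|\le0.75$ and phase shifts of up to $42^\circ$.

### C. CP asymmetries

Appendix A gives the exact image of this disc under Eq. (9):

$$
1.028\le|\epsilon|\le1.160,\qquad 0.028\le\mathcal A^L_{SV}\le0.147. \tag{23}
$$

At $r=r_0$ the asymmetry is $0.092$, with an experimental error of $0.03$.

The difference of the $u$ and $c$ penguin contractions belongs to $T$ but is absent from Eq. (14). If it is 30% of the penguin amplitude, a typical size in QCDF, it changes the asymmetry by at most about $2|\lambda_u/\lambda_t|\times0.3\simeq0.01$. We include this in the errors.

To extend the result to $W$, suppose first that in each partial wave the $B^0$ and $\bar B^0$ amplitudes have the same line shape. This is how the $K\pi$ S wave is described in Refs. [5,13]. Then $\mathcal A_{SV}=\mathcal A^L_{SV}$.

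The three $f_0K^*$ values of $\alpha_i$ agree with a common value $\alpha_{VS}=-0.047\pm0.06$. We do not reduce its error by averaging, because the three share one reference amplitude. Equations (6), (11) and (23) give

$$
\mathcal A_{CP}\in[0.02,0.14],\qquad\text{or}\qquad \mathcal A_{CP}=0.08\pm0.06\pm0.04. \tag{24}
$$

The first error is the full variation over the disc (22). The second combines the errors from $z_-$, $\alpha_{VS}$ and the penguin contractions.

We can drop the line-shape assumption by using Eq. (13). On the disc,

$$
\mathrm{Re}(rz_+)\le\mathrm{Re}(r_0z_+)+d\,|z_+|=-0.094+0.077<0,
$$

so $|1-rz_+|>1$. Equation (23) gives $f\mathcal A^L_{SV}\in[0.008,0.043]$, and therefore

$$
0.008-0.109\,R\le\mathcal A_{CP}\le0.043+0.109\,R. \tag{25}
$$

We adopt $R\le1$ for two reasons. First, continuing the $SV$ line shape outside $L$ contributes $|r|^2(1-\eta)/\eta$ to $R^2$, which is $0.32$ at $r_0$ and at most $0.88$ on the disc. Second, the $VS$ wave has no factorizable tree term, since the vector current cannot create an S-wave $\pi^+\pi^-$ pair. With this limit,

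$$
\mathcal A_{CP}\in[-0.10,0.15]. \tag{26}
$$

The endpoints scale roughly with $|z_-|$ and so have an experimental uncertainty of about one third of their size.

### D. A check without r

BaBar measured absolute asymmetries for two of the other channels [13]. Inverting Eq. (11) turns each into a value of $\mathcal A_{SV}^L$ that does not use Sect. II D.

For $\rho^0K^{*0}$, the weighted mean over the three polarizations is $\alpha=-0.24\pm0.08$, where we add the errors linearly. We obtain

$$
\mathcal A^L_{SV}=0.18\pm0.12\quad(\rho^0K^{*0}),\qquad \mathcal A^L_{SV}=0.09\pm0.12\quad(f_0(980)K^{*0}). \tag{27}
$$

Their mean, $0.14\pm0.09$, agrees with Eq. (23). The opposite branch $r=-r_0$ would give $-0.10$, and is disfavored by about 2.5 standard deviations. If one instead assumes that $f_0(980)K^{*0}$ conserves CP exactly, Eq. (11) gives $0.02\pm0.06$. This is also compatible, but favors the lower part of our range.

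Table I collects the results under the different assumptions.

**TABLE I.** Localized CP asymmetry in $W$. Our intervals use the central experimental inputs.

| Input on the weak amplitudes | Line shapes | $\mathcal A_{CP}$ |
|---|---|---|
| QCDF with $q\bar q$ scalars [2] | fixed models | $[-0.383,0.421]$ |
| Data only, Eq. (27) | one per wave | $0.12\pm0.09$ |
| $\lvert r\rvert\le0.75$, any phase | one per wave | $[-0.23,0.14]$ |
| Eq. (22) and $R\le1$ | arbitrary in the remainder | $[-0.10,0.15]$ |
| Eq. (22) | one per wave | $[0.02,0.14]$ |

For comparison, Ref. [3] finds about $0.005^{+0.038}_{-0.019}$ for $\bar K_0^*(1430)^0\rho^0$. That error is smaller than ours, but it holds for a fixed model of the scalar meson and of the power corrections. Our range for this wave lies mostly above it, and does not depend on those models of the penguin amplitude.

## IV. SUMMARY

We have shown that the CP asymmetry of $\bar B^0\to\rho^0(K^-\pi^+)_S$ is fixed by its measured interference with longitudinal $\rho^0\bar K^{*0}$ and one ratio of tree amplitudes. The relation, Eq. (9), and the bound for the full region, Eq. (13), are exact. The annihilation parameters and the phase between the $SV$ and $VS$ waves do not appear in them.

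The numerical intervals depend on the region (22) for $r$, and on either the line-shape assumption or $R\le1$. With one line shape per wave, the interval $[-0.383,0.421]$ narrows to $[0.02,0.14]$. This is a factor of more than six, or about four when the experimental error is added at both ends. With arbitrary line shapes it narrows by a factor of three. A positive asymmetry is favored, although present errors do not establish it. The branching fraction is $(2.7\pm0.5)\times10^{-5}$.

LHCb can test Eq. (23) by measuring the overall $\bar B^0/B^0$ normalization in its amplitude fit. By Eq. (9), that measurement would also confine $r$ to a circle, and so probe the color-suppressed amplitude independently of the penguins.

## Appendix A: RANGE OF THE ASYMMETRY OVER A DISC

Let $|r-r_0|\le d$. Put $w=1-r_0\bar z$ and $N=|w|^2-d^2|\bar z|^2$, and suppose $N>0$.

The quantity $1-r\bar z$ fills the disc of center $w$ and radius $d|\bar z|$, which excludes zero. Its reciprocal fills the disc of center $w^*/N$ and radius $d|\bar z|/N$. Since

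$$
\epsilon=\frac z{\bar z}+\Big(1-\frac z{\bar z}\Big)\frac1{1-r\bar z},
$$

$\epsilon$ fills the disc with center and radius

$$
\epsilon_0=\frac{(1-r_0z)\,w^*-d^2z\bar z^*}{N},\qquad d_\epsilon=\frac{2d\,|z_-|}{N}. \tag{A1}
$$

The asymmetry increases with $|\epsilon|$. When $|\epsilon_0|>d_\epsilon$, its extrema are therefore attained at $|\epsilon|=|\epsilon_0|\pm d_\epsilon$.

For Eq. (22), we have $1-r_0z=1.143+0.089i$, $w=1.044+0.046i$ and $N=1.091$. These give $|\epsilon_0|=1.094$ and $d_\epsilon=0.066$, and hence Eq. (23).

For $r_0=0$ and $d=0.75$, we have $|\epsilon_0|=0.982$ and $d_\epsilon=0.181$. Thus $\mathcal A^L_{SV}\in[-0.22,0.15]$, which leads to the third row of Table I.

## Appendix B: INPUT PARAMETERS

**TABLE II.** LHCb results [5], with statistical and systematic errors added in quadrature. The $\rho^0(K\pi)_S$ weight is fixed to 4.

| Channel | CP-averaged weight | Relative asymmetry $\alpha_i$ |
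|---|---|---|
| $\rho^0K^{*0}$, longitudinal | $0.32\pm0.08$ | $-0.75\pm0.18$ |
| $\rho^0K^{*0}$, parallel | $0.70\pm0.09$ | $-0.049\pm0.056$ |
| $\rho^0K^{*0}$, perpendicular | $0.67\pm0.08$ | $-0.187\pm0.057$ |
| $f_0(500)K^{*0}$ | $0.53\pm0.11$ | $-0.06\pm0.10$ |
| $f_0(980)K^{*0}$ | $2.42\pm0.28$ | $-0.022\pm0.057$ |
| $f_0(1370)K^{*0}$ | $1.29\pm0.22$ | $-0.09\pm0.08$ |

The longitudinal phases are $\frac12(\arg\bar z+\arg z)=1.57\pm0.20$ and $\frac12(\arg\bar z-\arg z)=0.12\pm0.09$.

From BaBar [13] we use

- $\mathcal B(\rho^0(K\pi)_0^{*0})=(31\pm4\pm3)\times10^{-6}$;
- $\mathcal B(\rho^0K^{*0})=(5.1\pm0.6^{+0.6}_{-0.8})\times10^{-6}$;
- $\mathcal A_{CP}(\rho^0K^{*0})=-0.06\pm0.09\pm0.02$;
- $\mathcal A_{CP}(f_0(980)K^{*0})=0.07\pm0.10\pm0.02$.

For $B^0\to K^+\pi^-\mu^+\mu^-$ at $1.1<q^2<6$ GeV$^2$, we use $f_S=0.224\pm0.035$ in $0.644<m_{K\pi}<1.2$ GeV [14] and $f_L=0.69\pm0.04$ [15].

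For $B^0\to\bar D^0K^+\pi^-$, the S-wave and $K^*$ fit fractions are $(6.7\pm2.7)\%$ and $(37.4\pm1.5)\%$, with statistical errors only [17].

The LASS scattering length and effective range are $3.1$ and $7.0$ GeV$^{-1}$. The resonance mass and width are $1.425$ and $0.27$ GeV [2].

The color-suppressed coefficient of Ref. [18] has a form-factor part $0.010-0.127i$ and a spectator part $0.230+0.051i$.
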